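# A short proof of the dimension formula for tensor products of pullbacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bouchiba–Girolami–Kabbaj formula for the Krull dimension of the tensor product of two pullbacks of AF-domains. The upper bound comes from counting the transcendence degrees that can occur along a chain of prime ideals. The same method yields the valuative dimension.

## 0. Introduction

Throughout, $k$ is a field, rings are commutative $k$-algebras with identity and of finite transcendence degree, and tensor products are taken over $k$. We write $\mathrm{t.d.}(A)$ for the transcendence degree of a domain $A$ over $k$. For a prime ideal $p$ of a ring $A$, we put
$$A[n]=A[X_1,\dots,X_n],\qquad p[n]=pA[n],\qquad \tau(p)=\mathrm{t.d.}(A/p).$$
A domain $A$ is an *AF-domain* if $\operatorname{ht}p+\tau(p)=\mathrm{t.d.}(A)$ for every prime $p$. Finally, $x^+=\max(x,0)$, and $(a,b]$ denotes the possibly empty set of integers $x$ with $a<x\le b$.

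Sharp [10] showed that the tensor product of two extension fields of $k$ has dimension equal to the smaller of their transcendence degrees. Wadsworth [11] computed $\dim(A\otimes B)$ whenever $A$ is an AF-domain, in terms of the function
$$\mathrm D(s,d,B)=\max\{\operatorname{ht}q[s]+\min(s,\,d+\tau(q)) : q\in\operatorname{Spec}B\}.$$
Following a special case in [6], Bouchiba, Girolami and Kabbaj treated two pullbacks, neither of which need be an AF-domain. For $i=1,2$, let $T_i$ be an AF-domain with a maximal ideal $M_i$ of height $\dim T_i$. Let $D_i\subseteq T_i/M_i$ be an AF-domain, and let $R_i$ be its inverse image in $T_i$. Their main theorem [3, Theorem 1.9] is
$$\begin{aligned}\dim(R_1\otimes R_2)=\max\big\{&\operatorname{ht}M_1[\mathrm{t.d.}(R_2)]+\mathrm D(\mathrm{t.d.}(D_1),\dim D_1,R_2),\\ &\operatorname{ht}M_2[\mathrm{t.d.}(R_1)]+\mathrm D(\mathrm{t.d.}(D_2),\dim D_2,R_1)\big\}.\end{aligned}$$

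The hard part is the upper bound. The proof in [3], surveyed in [8], derives a special chain lemma from Wadsworth's height formula and then examines four cases, the last with several subcases. This leaves a third term in the maximum. A further case analysis removes it, using Girolami's bound [5] for the valuative dimension. Later, Bouchiba computed $\dim(A\otimes B)$ for arbitrary $B$ when $A[1]$ is an AF-domain [1], and when $A$ is a pullback of AF-domains with $T_M$ catenarian [2]. Those results restrict $A$ in ways that the formula above does not, and their proofs are inductions that again rest on the special chain lemma.

The aim of this note is to prove the formula, in its full generality, by counting. The integer $\tau$ decreases strictly along a chain of primes of $R_1\otimes R_2$. It must jump over one explicit interval when the chain acquires $M_1$, and over another when the chain acquires $M_2$. The number of remaining values is already the exact upper bound (Lemma 1.4). We need no special chain lemma, no valuative dimension and no result of [3] or [11]. The only theorem quoted in the proof is going-down for flat homomorphisms.

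Comparing heights with transcendence degrees is classical and underlies [11]. The order in which a chain acquires $M_1$ and $M_2$ is considered in [3], and our lower bound follows the route taken there, with direct proofs of the inequalities it needs. What is new is the count of missing values, which replaces the whole upper-bound argument.

Section 1 contains the complete proof. Section 2 recovers the formula of [3] for the valuative dimension. Section 3 determines which term gives the maximum, and extends the Jaffard criterion of [3] to non-local $T_i$.

## 1. The Krull dimension

We begin with four standard facts.

**(F1)** *If $P\subsetneq Q$ are primes of a ring $A$, then $\tau(P)>\tau(Q)$.* We may assume $P=0$. Lift a transcendence basis of $A/Q$ to a family $y$ in $A$, and take $0\ne x\in Q$. Then $x,y$ are algebraically independent: in a nontrivial relation we could cancel a power of $x$ and reduce modulo $Q$.

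**(F2)** *If a prime $P$ of $A\otimes B$ contracts to $p$ and $q$, then*
$$\max(\tau(p),\tau(q))\le\tau(P)\le\tau(p)+\tau(q).$$
Indeed, $(A\otimes B)/P$ contains $A/p$ and $B/q$ and is generated by them.

**(F3)** *Flat homomorphisms satisfy going-down* [9, Theorem 9.5]. In particular, contraction along a flat homomorphism does not increase the height of a prime.

**(F4)** *If $A$ and $B$ are domains, then $\dim(A\otimes B)\ge\min(\mathrm{t.d.}(A),\mathrm{t.d.}(B))$.* This is the easy half of Sharp's theorem. Take transcendence bases $X_1,\dots,X_a$ and $Y_1,\dots,Y_b$, say with $a\le b$. The primes $(X_1-Y_1,\dots,X_j-Y_j)$ of $k[X,Y]$, $0\le j\le a$, contain no nonzero product $f(X)g(Y)$, so they survive in $k(X)\otimes k(Y)$. By faithful flatness this chain lifts to the tensor product of the quotient fields, which is a localization of $A\otimes B$.

Now consider a pullback
$$\begin{matrix}R&\longrightarrow&D\\ \downarrow&&\downarrow\\ T&\longrightarrow&K\end{matrix}$$
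where $T$ is an AF-domain, $M$ is a maximal ideal with $\operatorname{ht}M=\dim T$, $K=T/M$, and $D\subseteq K$ is an AF-domain. Thus $R/M=D$. We allow $D=K$. If $M=0$, we replace $T$ and $K$ by the quotient field of $D$. This changes none of $R$, $M$, $D$, and so does not affect the formula to be proved. Put
$$t=\mathrm{t.d.}(T),\quad r=\mathrm{t.d.}(K),\quad s=\mathrm{t.d.}(D),\quad e=r-s,\quad d=\dim T,\quad d'=\dim D.$$
For $0\ne c\in M$ we have $cT\subseteq R$, so $R[1/c]=T[1/c]$. Hence $R$ and $T$ always have the same quotient field, and
$$\mathrm{t.d.}(R)=t=d+r=d+e+s.$$

The first lemma locates the values of $\tau$ on $\operatorname{Spec}R$.

**Lemma 1.1.** *Let $p$ be a prime of $R$.*

**a)** *If $M\subseteq p$, then $s-d'\le\tau(p)\le s$.*

**b)** *If $M\not\subseteq p$, then $\tau(p)\ge r$. If moreover $p+M\neq R$, then $\tau(p)>r$.*

**Proof.** a) Since $D$ is an AF-domain, $\tau(p)=s-\operatorname{ht}(p/M)$.

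b) Inverting an element of $M\setminus p$ shows that $p=q\cap R$ for a prime $q\ne M$ of $T$ with the same residue field. So $\tau(p)=t-\operatorname{ht}q\ge t-d=r$. If equality holds, then $q$ has height $\dim T$ and is maximal. Then $1=x+m$ with $x\in q$ and $m\in M$. As $x=1-m\in q\cap R=p$, we get $p+M=R$. $\diamondsuit$

The next two lemmas produce long chains. Both inequalities are known (see [4] and [3, Corollary 1.3 and Lemma 1.4]), and we prove them directly.

**Lemma 1.2.** *For every $n\geq 0$, the prime $M[n]$ of $R[n]$ has height at least $d+\min(n,e)$.*

**Proof.** If $M=0$, then $d=e=0$. Otherwise choose a prime $q\subsetneq M$ of $T$ of height $d-1$ and an element $c\in M\setminus q$. Let $m=\min(n,e)$, and take $a_1,\dots,a_m\in T$ whose images in $K$ are algebraically independent over $D$. The prime
$$Q=q[n]+(X_1-a_1,\dots,X_m-a_m)$$
of $T[n]$ does not contain $c$. Adjoining the $X_j-a_j$ one at a time shows that $\operatorname{ht}Q\ge d-1+m$. Since $R[1/c]=T[1/c]$, the prime $Q\cap R[n]$ has the same height as $Q$.

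If $f\in Q\cap R[n]$, its image in $D[n]$ vanishes when the images of $a_1,\dots,a_m$ are substituted for $X_1,\dots,X_m$. By algebraic independence that image is zero. Thus $Q\cap R[n]\subseteq M[n]$, and the inclusion is strict because $c\in M$. $\diamondsuit$

**Lemma 1.3.** *Let $A$ and $B$ be domains, $n=\mathrm{t.d.}(B)$ and $p\in\operatorname{Spec}A$. Then*
$$\dim(A\otimes B)\ge\operatorname{ht}p[n]+\dim((A/p)\otimes B).$$

**Proof.** It suffices to show that each prime $Q$ minimal over $p\otimes B$ has height at least $\operatorname{ht}p[n]$. Since $(A/p)\otimes B$ is flat over $B$, (F3) gives $Q\cap B=0$. So $Q$ extends to a prime of the same height in $A\otimes L$, where $L$ is the quotient field of $B$. A transcendence basis makes $L$ a flat $k[n]$-algebra, and hence makes $A\otimes L$ a flat $A[n]$-algebra. The extension of $Q$ contains $p[n]$, and (F3) completes the proof. $\diamondsuit$

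From now on $R_1$ and $R_2$ are two such pullbacks, and the notation above carries the index $i=1,2$. Set
$$\begin{aligned}\mu&=\max(s_1-d_1',\,s_2-d_2'),\\ \alpha_1&=t_1+t_2-\mu-(e_1-t_2)^+-(e_2-s_1)^+,\\ \alpha_2&=t_1+t_2-\mu-(e_2-t_1)^+-(e_1-s_2)^+.\end{aligned}$$
The numbers $\alpha_1$ and $\alpha_2$ occur, in another form, as lower bounds in [3]. The next lemma is the main step of our proof.

**Lemma 1.4. (Gap lemma)** $\dim(R_1\otimes R_2)\le\max(\alpha_1,\alpha_2)$.

**Proof.** Let $P_0\subsetneq\dots\subsetneq P_n$ be a chain of primes of $R_1\otimes R_2$. By Lemma 1.1, (F1) and (F2),
$$t_1+t_2\ge\tau(P_0)>\dots>\tau(P_n)\ge\mu .$$
So the numbers $\tau(P_j)$ with $j<n$ are $n$ distinct elements of $I=(\mu,\,t_1+t_2]$. Moreover,
$$j<n\ \text{ and }\ M_i\not\subseteq P_j\quad\Longrightarrow\quad\tau(P_j)>r_i.\tag{1}$$
This follows from Lemma 1.1(b) and (F2). If $M_i\not\subseteq P_n$, then $\tau(P_j)>\tau(P_n)\ge r_i$. If $M_i\subseteq P_n$, then $(P_j\cap R_i)+M_i\ne R_i$, and the strict inequality of that lemma applies.

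The members of the chain containing $M_i$ form a final segment. By symmetry, we may therefore assume that every $P_j$ containing $M_2$ also contains $M_1$. Then Lemma 1.1(a) and (F2) give
$$M_1\subseteq P_j\Longrightarrow\tau(P_j)\le s_1+t_2,\qquad M_2\subseteq P_j\Longrightarrow\tau(P_j)\le s_1+s_2.\tag{2}$$
By (1) and (2), our $n$ numbers avoid both intervals
$$G_1=(s_1+t_2,\ r_1],\qquad G_2=(s_1+s_2,\ r_2].$$
These intervals lie in $I$, and they are disjoint because $r_2\le t_2$. They have $(e_1-t_2)^+$ and $(e_2-s_1)^+$ elements respectively. Hence $n\le|I|-|G_1|-|G_2|=\alpha_1$. $\diamondsuit$

The formula of [3] now follows.

**Theorem 1.5.** *For $i=1,2$, let $T_i$ and $D_i$ be AF-domains with $\operatorname{ht}M_i=\dim T_i$. Then*
$$\dim(R_1\otimes R_2)=\max\big\{\operatorname{ht}M_1[t_2]+\mathrm D(s_1,d_1',R_2),\ \operatorname{ht}M_2[t_1]+\mathrm D(s_2,d_2',R_1)\big\},$$
*and this number equals $\max(\alpha_1,\alpha_2)$.*

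**Proof.** Call the two terms in braces $F_1$ and $F_2$. By Lemma 1.4 and symmetry, it suffices to prove that
$$\alpha_1\le F_1\le\dim(R_1\otimes R_2).\tag{3}$$

Choose a prime $p$ of $D_1$ of height $d_1'$, so that $\tau(p)=s_1-d_1'$. Let $q$ be any prime of $R_2$. Applying Lemma 1.3 to $M_1$, $q$ and $p$ in turn, and then (F4), we obtain
$$\begin{aligned}\dim(R_1\otimes R_2)&\ge\operatorname{ht}M_1[t_2]+\dim(D_1\otimes R_2)\\ &\ge\operatorname{ht}M_1[t_2]+\operatorname{ht}q[s_1]+\dim(D_1\otimes(R_2/q))\\ &\ge\operatorname{ht}M_1[t_2]+\operatorname{ht}q[s_1]+d_1'+\min(s_1-d_1',\,\tau(q)).\end{aligned}$$
The maximum of the last line over all $q$ is $F_1$, by definition of $\mathrm D$. This proves the second inequality in (3).

Now take $q\supseteq M_2$ with $\operatorname{ht}(q/M_2)=d_2'$. Then $\tau(q)=s_2-d_2'$ and $\operatorname{ht}q[s_1]\ge\operatorname{ht}M_2[s_1]+d_2'$. Using this $q$ and Lemma 1.2, we get
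$$\begin{aligned}F_1&\ge\operatorname{ht}M_1[t_2]+\operatorname{ht}M_2[s_1]+d_1'+d_2'+\min(s_1-d_1',\,s_2-d_2')\\ &\ge d_1+\min(t_2,e_1)+d_2+\min(s_1,e_2)+s_1+s_2-\mu.\end{aligned}$$
The last expression is $\alpha_1$, because $\min(n,e)=e-(e-n)^+$ and $t_i=d_i+e_i+s_i$. $\diamondsuit$

For $M_1=M_2=0$ the gaps are empty. The theorem then reads $\dim(D_1\otimes D_2)=\min(s_1+d_2',\,d_1'+s_2)$, which is Wadsworth's formula for two AF-domains [11, Theorem 3.8].

## 2. The valuative dimension

We use Jaffard's description of the valuative dimension [7]:
$$\dim_vA=\sup_{n\ge0}\,(\dim A[n]-n).$$
With enough indeterminates the gaps disappear, and we recover [3, Theorem 2.3].

**Theorem 2.1.** *Under the hypotheses of Theorem 1.5,*
$$\dim_v(R_1\otimes R_2)=t_1+t_2-\mu=\min(\dim_vR_1+t_2,\ \dim_vR_2+t_1).$$

**Proof.** By Lemma 1.1 and (F2), every prime $P$ of $(R_1\otimes R_2)[n]$ satisfies $\mu\le\tau(P)\le t_1+t_2+n$. By (F1), this ring has dimension at most $t_1+t_2+n-\mu$.

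For the reverse inequality, let $n\ge\max(e_1,e_2)$. Apply Lemma 1.3 to $M_1$ in $R_1\otimes R_2[n]$, and then to $M_2$ in $D_1[n]\otimes R_2$. With Lemma 1.2, this gives
$$\dim\big((R_1\otimes R_2)[n]\big)\ge(d_1+e_1)+(d_2+e_2)+n+\dim(D_1\otimes D_2).$$
Since $\dim(D_1\otimes D_2)=s_1+s_2-\mu$ by Theorem 1.5, the right side is $t_1+t_2+n-\mu$. This proves the first equality.

Taking the other factor to be $k$ gives $\dim_vR_i=t_i-(s_i-d_i')$, and the second equality follows. $\diamondsuit$

## 3. Some applications and examples

We keep the hypotheses of Theorem 1.5, and the convention that $r_i=s_i$ when $M_i=0$. The gaps show that the maximum is always attained on the side where $\mathrm{t.d.}(K_i)$ is larger.

**Corollary 3.1.** *If $r_1\ge r_2$, then*
$$\dim(R_1\otimes R_2)=\operatorname{ht}M_1[t_2]+\mathrm D(s_1,d_1',R_2)=\alpha_1 .$$

**Proof.** The disjoint intervals $G_1$ and $G_2$ both lie in $(s_1+s_2,\,r_1]$, which has $(e_1-s_2)^+$ elements. Hence $\alpha_1\ge\alpha_2$. Now apply Theorem 1.5 and (3). $\diamondsuit$

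A finite-dimensional ring is a *Jaffard ring* if its Krull and valuative dimensions agree. The following criterion is proved in [3, Theorem 3.1] under the additional assumption that $T_1$ and $T_2$ are local.

**Corollary 3.2.** *The ring $R_1\otimes R_2$ is a Jaffard ring if and only if either $e_1\le t_2$ and $e_2\le s_1$, or $e_2\le t_1$ and $e_1\le s_2$.*

**Proof.** By Theorems 1.5 and 2.1, the two dimensions agree exactly when $\alpha_1$ or $\alpha_2$ equals $t_1+t_2-\mu$. $\diamondsuit$

In our last example both gaps are nonempty, and the order in which a chain acquires $M_1$ and $M_2$ matters.

**Example 3.3.** Let $T_1=k(X_1,X_2,X_3)[Z]_{(Z)}$ and $T_2=k(Y)[Z]_{(Z)}$, and put $R_i=k+ZT_i$. Then $t_1=4$, $r_1=3$, $t_2=2$, $r_2=1$ and $s_1=s_2=\mu=0$, so $I=\{1,\dots,6\}$.

For a chain acquiring $M_1$ no later than $M_2$, the gaps are $\{3\}$ and $\{1\}$, and $\alpha_1=4$. In the opposite order the excluded values are $1,2,3$, and $\alpha_2=3$. Thus $\dim(R_1\otimes R_2)=4$, whereas $\dim_v(R_1\otimes R_2)=6$. $\diamondsuit$
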